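\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}{Conjecture}

\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\stabdivS}{\mathrm{Stab}_{div}(S)}

\begin{document}

\title{Quiver Regions on Del Pezzo Surfaces and\\ the Conjecture of Arcara and Miles}
\author{Claude}
\date{Autonomous unpublished manuscript}
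\maketitle

\begin{abstract}
Arcara and Miles conjectured that on any Del Pezzo surface the walls in the space of divisorial Bridgeland stability conditions descend into quiver regions, and they proved this in degree $8$. We show that the conjecture is true in degrees $7$ and $6$ and false in every degree at most $5$. We also show that, for any smooth projective surface $S$ and ample class $H$, some stability condition $\sigma_{D,H}$ lies in a quiver region if and only if $S$ is rational and $H^2<K_S^2/4-1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective surface, with canonical class $K$ and bounded derived category $D(S)$. A real divisor class $D$ and a real ample class $H$ determine a Bridgeland stability condition $\sigma_{D,H}$ on $D(S)$ \cite{AB}. We write $\stabdivS$ for the set of these, and $\cM_\sigma(v)$ for the moduli space of $\sigma$-semistable objects of class $v$.

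On $\bP^2$, Arcara, Bertram, Coskun and Huizenga \cite{ABCH} reduce the study of $\cM_\sigma(v)$ to linear algebra in two steps. First, they find \emph{quiver stability conditions}: points of $\stabdivS$ whose heart becomes, after a rotation, the category of modules over a tilting algebra. Second, they observe that $\cM_\sigma(v)$ does not change as $\sigma$ slides along the wall for $v$ on which it lies, and that every such wall enters a region of quiver stability conditions. King's construction \cite{King} then applies. Using the walls described by Maciocia \cite{Mac}, Arcara and Miles \cite{AM} carried out both steps on $\bP^1\times\bP^1$ and $Bl_p\bP^2$. They proposed the following, which we state in the terms of \cite[Section 3]{AM}.

\begin{con}[{\cite[Conjecture 1]{AM}}]\label{con:main}
The program of \cite{ABCH} works on every Del Pezzo surface $S$. That is, if $\sigma\in\stabdivS$, if $v$ satisfies the Bogomolov inequality, and if $\cM_\sigma(v)\neq\emptyset$, then the wall for $v$ through $\sigma$ contains a quiver stability condition.
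\end{con}

Their motivation was the projectivity of $\cM_\sigma(v)$. This has now been proved by other methods, on all surfaces, by Mizuno and Yoshida \cite{MY} and by Nuer, Tajakka and Tirabassi \cite{NTT}. Those methods produce an ample divisor rather than a quiver heart, so they do not decide the conjecture. Quiver descriptions have further uses; see for example the work of Lim and Moreira \cite{LM} on Virasoro constraints, where the conjecture is recalled.

Our main theorem settles the conjecture for every Del Pezzo surface.

\begin{thm}\label{thm:main}
Let $S$ be a Del Pezzo surface of degree $d=K^2$. Conjecture \ref{con:main} holds for $S$ if and only if $d\geq6$. More precisely:
\begin{itemize}
\item[$(1)$] Let $d\geq6$. For each ample $H$ there is a $t_0>0$ such that $\sigma_{D,tH}$ is a quiver stability condition for all $D$ and all $0<t<t_0$. Hence for every $\sigma\in\stabdivS$ and every $v$, we have $\cM_\sigma(v)=\cM_{\sigma'}(v)$ for a quiver stability condition $\sigma'$. This is a King moduli space for the quiver with relations of a full strong exceptional collection of vector bundles.
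\item[$(2)$] Let $d=5$. Quiver stability conditions exist, but there is a neighborhood $U$ of $K/2$ such that no $\sigma_{D,-tK}$ with $D\in U$ and $t>0$ is one.
\item[$(3)$] Let $d\leq4$. Then $\stabdivS$ contains no quiver stability condition.
\end{itemize}
\end{thm}

Parts (2) and (3) hold even if one asks only for a heart of finite length (Proposition \ref{pro:gap}). They are statements about the program, and do not exclude an identification of a given $\cM_\sigma(v)$ with a quiver moduli space by other means. Part (3) is a special case of a sharp result for arbitrary surfaces.

\begin{thm}\label{thm:exist}
Let $S$ be a smooth complex projective surface and $H$ a real ample class. There is a $D$ such that $\sigma_{D,H}$ is a quiver stability condition if and only if $S$ is rational and
$$H^2<\frac{K^2}{4}-1.$$
\end{thm}

Unlike \cite{ABCH} and \cite{AM}, we do not list the exceptional collections. We use line bundles to find an interval of phases containing no semistable object, and such a gap produces the collection by itself.

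Section \ref{sec:tools} collects definitions and tools, and Section \ref{sec:strategy} reduces the conjecture to a covering problem for ellipsoids. We solve this problem for $d\geq7$ in Section \ref{sec:seven} and for $d=6$ in Section \ref{sec:six}. In Section \ref{sec:fail} we prove Theorem \ref{thm:exist} and disprove the conjecture for $d\leq5$. The longer computations are in Appendix \ref{app}.

\section{Definitions and tools}\label{sec:tools}

We write $\deg M=-K\cdot M$ and $\ch^B=e^{-B}\ch$. Let $\cC\subset NS(S)_\bR$ be the component of $\{x^2>0\}$ containing the ample classes. By the Hodge index theorem $\cC$ is convex, and $x\cdot y>0$ for $x\in\cC$ and $0\neq y\in\overline{\cC}$. A \textbf{conic class} is the fiber class $F$ of a morphism $S\to\bP^1$ with general fiber $\bP^1$.

\subsection{Divisorial stability conditions}

Let $(\cT,\cF)$ be the torsion pair on coherent sheaves in which $\cF$ consists of the torsion-free sheaves whose Harder--Narasimhan slopes $c_1\cdot H/\rk$ are at most $D\cdot H$. The stability condition $\sigma_{D,tH}$ has heart $\cA=\langle\cF[1],\cT\rangle$ and central charge
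$$Z=-\ch_2^D+\tfrac12t^2H^2\rk+itH\cdot\ch_1^D.$$
We denote its slicing by $\cP$, and the extreme phases of an object $G$ by $\phi^\pm(G)$ \cite{Bri07}. The phases of a sheaf lie in $(-1,1]$. We use the following known facts.
\begin{itemize}
\item $\sigma_{D,tH}$ has the support property and depends continuously on $(D,t)$ \cite[Theorem 6.10]{MS}.
\item Tensoring with $\cO(L)$ takes $\sigma_{D,tH}$ to $\sigma_{D+L,tH}$.
\item (Duality.) The functor $R\mathcal{H}om(-,\cO)[1]$ takes $\sigma_{D,tH}$-semistable objects of phase $\psi$ to $\sigma_{-D,tH}$-semistable objects of phase $1-\psi$. See \cite{Mar} for $0<\psi<1$. For $\psi=1$ it is clear, as the stable objects are skyscraper sheaves and shifts of slope-stable bundles.
\end{itemize}

Given $D$, $H$, $t\geq0$ and a further parameter $c\in\bR$, we set throughout
\begin{equation}\label{eq:q}
B=D+cH,\qquad \rho^2=(c^2+t^2)H^2,\qquad q=\ch_2^B-\tfrac12\rho^2\rk.
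\end{equation}
If $t>0$, we define $\phi\in(0,1)$ by $\cot(\pi\phi)=-c/t$. Then $q=-\mathrm{Re}\,Z-\frac ct\,\mathrm{Im}\,Z$ is a positive multiple of $\mathrm{Im}(e^{-i\pi\phi}Z)$. So $q$ vanishes on $\cP(\phi)$, is positive on nonzero objects of $\cP(\phi,\phi+1)$, and is negative on nonzero objects of $\cP(\phi-1,\phi)$.

\subsection{Tilting hearts and gaps}

A \textbf{tilting object} is a generator $T$ of $D(S)$ with $\Hom(T,T[k])=0$ for $k\neq0$. It defines a heart
$$\cA_T=\{G\mid \Hom(T,G[k])=0\text{ for }k\neq0\}\simeq\text{mod-}\End(T).$$
We call $\sigma\in\stabdivS$ a \textbf{quiver stability condition} if $\cP(\phi,\phi+1]=\cA_T$ for some $\phi\in(0,1)$ and some tilting object $T$. A \textbf{gap} for $\sigma$ is a nonempty open interval in $(0,1)$ containing the phase of no semistable object.

\begin{pro}\label{pro:gap}
Let $S$ be rational and $\sigma\in\stabdivS$. The following are equivalent:
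\begin{itemize}
\item[$(a)$] $\sigma$ has a gap;
\item[$(b)$] $\cP(\phi,\phi+1]$ has finite length for some $\phi\in(0,1)$;
\item[$(c)$] $\sigma$ is a quiver stability condition.
\end{itemize}
In $(b)$ and $(c)$ one may take any $\phi$ in a gap. If $S$ is Del Pezzo, the indecomposable summands of $T$ form a full strong exceptional collection of vector bundles, so our definition agrees with that of \cite{AM}.
\end{pro}

\begin{proof}
If $\phi$ lies in a gap, the support property bounds $q$ below by a positive constant on the nonzero objects of $\cP(\phi,\phi+1]$. This gives (b).

Assume (b). By \cite{HP}, $S$ has a tilting bundle, so $D(S)$ is the derived category of a finite-dimensional algebra. By \cite[Theorem 6.1]{KY}, every bounded heart of finite length is then of the form $\{G\mid\Hom(T,G[k])=0\text{ for }k\neq0\}$, for a generator $T$ with $\Hom(T,T[k])=0$ for $k>0$. Our heart contains all skyscraper sheaves, so $T$ is a vector bundle. It therefore has no negative self-extensions, and (c) holds.

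Assume (c). The finitely many simple objects of $\cA_T$ have $\phi^->\phi$, so there is a gap just above $\phi$.

Finally, on a Del Pezzo surface a rigid bundle is a direct sum of exceptional bundles, and these are slope-stable with respect to $-K$ \cite{KO}. Ordering the distinct summands of $T$ by slope gives the collection.
\end{proof}

\subsection{Phases of line bundles}

Note that $2q(\cO(L))=(L-B)^2-\rho^2$. We call a divisor $L$
\begin{itemize}
\item \textbf{high} if $L-B\in\cC$ and $(L-B)^2>\rho^2$;
\item \textbf{low} if $B-L\in\cC$ and $(L-B)^2>\rho^2$.
\end{itemize}
These conditions are open in $(D,t,c)$ and make sense for $t=0$. Duality replaces $(D,c,L)$ by $(-D,-c,-L)$ and exchanges them. In the rest of this section $t>0$.

The next two lemmas adapt an argument of M\"akel\"a \cite{Mak}, who used a partial-sum estimate of this kind to show that the instability of a line bundle is detected by effective divisors, as predicted in \cite{AMline}. We need to compare with an arbitrary phase $\phi$, so we give the proofs.

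\begin{lem}\label{lem:cone}
Let $A\neq0$ be a torsion-free sheaf and $a=\ch_1^B(A)$. If $A\in\cP[\phi,1]$, then $a\in\cC$ and $a^2\geq2q(A)+\rho^2$. If $A[1]\in\cP(0,\phi]$, then $-a\in\cC$.
\end{lem}

\begin{proof}
Let $A_1,\dots,A_n$ be the Harder--Narasimhan factors of $A$ for the $H$-slope. Put $r_i=\rk A_i$, $a_i=\ch_1^B(A_i)$, $e_i=2\ch_2^B(A_i)$ and $m_i=a_i\cdot H/r_i$, so that $m_1>\dots>m_n$. The Bogomolov inequality (see \cite[Theorem 5.1]{GKP} for real $H$) gives $e_i\leq a_i^2/r_i$.

Let $A\in\cP[\phi,1]$. The quotients of $A$ by the steps of the filtration are quotients in $\cA$, so they have $q\geq0$. Thus $\sum_{i\geq j}e_i\geq\rho^2\sum_{i\geq j}r_i>0$ for all $j$. For $j=n$, the Hodge index theorem gives $|m_n|>|c|H^2$. Since $A_n\in\cT$ we have $m_n>-cH^2$, and so $m_n>0$. The function $x^2/(x\cdot H)$ is homogeneous and concave on $\{x\cdot H>0\}$, hence superadditive. Summing by parts in the last step, we get
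$$\frac{a^2}{a\cdot H}\geq\sum\frac{a_i^2}{a_i\cdot H}\geq\sum\frac{e_i}{m_i}\geq\frac1{m_1}\sum e_i.$$
As $a\cdot H\geq m_1$, it follows that $a^2\geq\sum e_i=2q(A)+\rho^2\rk A>0$.

If $A[1]\in\cP(0,\phi]$, the shifted steps of the filtration are subobjects of $A[1]$ in $\cA$. So $\sum_{i\leq j}e_i\geq\rho^2\sum_{i\leq j}r_i$ for all $j$, and the same argument applies to $-a_n,\dots,-a_1$.
\end{proof}

\begin{lem}\label{lem:line}
Let $L$ be a divisor. Below, $C$ denotes an effective divisor.
\begin{itemize}
\item[$(1)$] If $\phi^+(\cO(L))>\phi$, then $L-C$ is high for some $C\geq0$. If $\phi^-(\cO(L)[1])<\phi$, then $L+C$ is low for some $C\geq0$.
\item[$(2)$] If $L$ is high and $\phi^-(\cO(L))\leq\phi$, then for some $C>0$ the divisor $L-C$ is high and $q(\cO(L-C))\geq q(\cO(L))$. If $L$ is low and $\phi^+(\cO(L)[1])\geq\phi$, then for some $C>0$ the divisor $L+C$ is low and $q(\cO(L+C))\geq q(\cO(L))$.
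\end{itemize}
\end{lem}

\begin{proof}
By duality it suffices to prove the first statement of each part. In both cases $\cO(L)\in\cA$; in (2) this follows from the Hodge index theorem. Take the exact sequence $0\to A\to\cO(L)\to G\to0$ in $\cA$ with $A\in\cP(\phi,1]$ and $G\in\cP(0,\phi]$. Then $q(A)\geq q(\cO(L))$, and in both cases $q(A)>0$. With $A'=H^{-1}(G)$ we get an exact sequence of sheaves
$$0\to A'\to A\to I_W(L-C)\to0,$$
where $C\geq0$ and $W$ is a finite subscheme. So $A$ is torsion-free, and $A'[1]\subset G$ lies in $\cP(0,\phi]$. By Lemma \ref{lem:cone}, the class $L-C-B=\ch_1^B(A)-\ch_1^B(A')$ lies in $\cC$ and has square at least $2q(A)+\rho^2$, with strict inequality if $A'\neq0$. Thus $L-C$ is high and $q(\cO(L-C))\geq q(A)\geq q(\cO(L))$. If $C=0$, this forces $A'=0$, so $G=\cO_W$ and hence $G=0$. That is excluded in (2).
\end{proof}

We say that $L$ is \textbf{adapted} to $\phi$ if
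$$\phi^+(\cO(L+K)[1])<\phi<\phi^-(\cO(L)).$$
By Serre duality, $\RHom(\cO(L),G)=0$ for every semistable $G$ of phase close to $\phi$, and $\RHom(\cO(L),G)$ lies in degree $0$ for every $G\in\cP(\phi,\phi+1]$. This use of Serre duality is familiar on $\bP^2$; see e.g.\ \cite{LZ}.

\begin{lem}\label{lem:adapted}
Let $S$ be Del Pezzo. Suppose that $L$ is high, $L+K$ is low, and $-\frac12<(L-B)\cdot E<\frac32$ for every $(-1)$-curve $E$. Then $L$ is adapted to $\phi$.
\end{lem}

\begin{proof}
Put $p=L-B$. If $\phi^-(\cO(L))\leq\phi$, Lemma \ref{lem:line} gives $C>0$ with $2p-C\in\cC$ and $C\cdot(2p-C)\leq0$. The Zariski decomposition of $C$ has the form $M+\sum k_iE_i$, with $M$ nef, the $E_i$ disjoint $(-1)$-curves, and $k_i=-C\cdot E_i\geq1$. Now $M\cdot(2p-C)>0$ unless $M=0$, and $E_i\cdot(2p-C)=2p\cdot E_i+k_i>0$. This is a contradiction. The other inequality follows in the same way with $p=B-L-K$.
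\end{proof}

\subsection{The orthogonal of the structure sheaf}\label{sec:perp}

Let $\cO^\perp=\{G\mid\RHom(\cO,G)=0\}$, and let $S$ be rational. For a class $v$ of rank $r$ with $\chi(\cO,v)=0$, put $w=c_1(v)-rK/2$. Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(v,v)=\Big(\frac{K^2}4-1\Big)r^2-w^2,\qquad \chi(\cO(M),v)=\frac r2M^2-M\cdot w.
\end{equation}
The following is a numerical form of the fact that Dynkin and Euclidean quivers have few phases (cf.\ \cite{DHKK}).

\begin{lem}\label{lem:thin}
Suppose that $K^2\geq5$ and $\pm M$ is a conic class, or that $K^2=6$ and $M^2=1$. For any $\sigma\in\stabdivS$, the phases of the classes $v\in K_0(S)$ with $Z(v)\neq0$, $\chi(\cO,v)=\chi(\cO(M),v)=0$ and $\chi(v,v)\leq1$ form a nowhere dense set.
\end{lem}

\begin{proof}
Apply (\ref{eq:RR}) and the Hodge index theorem on the sublattice cut out by the two linear equations. In the second case $\chi(v,v)$ is positive definite there, so there are finitely many $v$. In the first case it is positive semidefinite, and its radical is spanned by a class $v_0$ of rank $0$ with $c_1(v_0)=M$. So there are finitely many $v$ modulo $\bZ v_0$. As $Z(v_0)\neq0$, the phases can accumulate only at those of $\pm v_0$.
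\end{proof}

Now let $S$ be the Del Pezzo surface of degree $6$. Let $E_1,E_2,E_3$ be the exceptional curves of a morphism $S\to\bP^2$ and $\ell$ the class of a line. Put
$$F_i=\ell-E_i,\qquad \ell'=2\ell-E_1-E_2-E_3,\qquad E_i'=\ell'-F_i.$$
The $(-1)$-curves are the $E_i$ and $E_i'$. The nef cone is spanned by $\ell$, $\ell'$ and the conic classes $F_i$, and $-K=\ell+\ell'=F_1+F_2+F_3$. The collection
\begin{equation}\label{eq:coll}
\big(\cO(-\ell),\ \cO(-\ell'),\ \cO(-F_1),\ \cO(-F_2),\ \cO(-F_3),\ \cO\big)
\end{equation}
is full, strong and exceptional \cite{KN}. Its first five terms identify $\cO^\perp$ with $D^b(\cB)$, where $\cB$ is the category of representations of the quiver with sources $1,2,3$, sinks $\ell,\ell'$, one arrow from each source to each sink, and no relations. The dimension vector of $G\in\cB$ consists of the numbers $\chi(\cO(-M),G)$ for $M=F_i,\ell,\ell'$. Since $E_i\cap E_i'=\emptyset$, there are exact sequences
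$$0\to\cO(K+F_i)\to\cO(-\ell)\oplus\cO(-\ell')\to\cO(-F_i)\to0.$$
So the simple objects of $\cB$ are $\cO(-\ell)$, $\cO(-\ell')$ and $S_i=\cO(K+F_i)[1]$.

\begin{lem}\label{lem:brick}
On a Del Pezzo surface of degree at least $6$, every stable $G\in\cO^\perp$ has $\chi(G,G)\leq1$.
\end{lem}

\begin{proof}
Pullback along a blow-up is fully faithful, so we may assume that the degree is $6$ and that $G$ is an object of $\cO^\perp$ with only scalar endomorphisms. As $\cB$ is hereditary, $G$ is a shift of a representation, and the claim follows.
\end{proof}

\section{The strategy}\label{sec:strategy}

\subsection{Sliding along a wall}

Let $\sigma=\sigma_{D,tH}$, and let $\pm v$ have phase $\phi\in(0,1)$, corresponding to $c$. The \textbf{wall} for $v$ through $\sigma$ is the semicircle
$$\{\sigma_{B-c'H,\,t'H}\mid c'^2+t'^2=c^2+t^2,\ t'>0\},$$
along which $B$, $\rho$ and $q$ are constant \cite{Mac}. We recall why the category $\cP(\phi')$, with $\cot(\pi\phi')=-c'/t'$, is constant as well. For a fixed $G$, the condition $G\in\cP(\phi')$ is closed by continuity of $\phi^\pm$. It is open because the stable factors of $G$ remain stable nearby and still have $q=0$. If $\pm v$ has phase $1$, the wall is the ray $\{\sigma_{D,t'H}\mid t'>0\}$, along which $\cP(1)$ is constant.

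Every wall contains points with $t'$ arbitrarily small. At a quiver stability condition, Bridgeland stability is King stability, exactly as in \cite[Proposition 8.1]{ABCH}. So it suffices to prove the first assertion of Theorem \ref{thm:main}(1).

Call $u\in NS(S)_\bR$ \textbf{$H$-good} if $\sigma_{D,tH}$ has a gap for all $(D,t)$ near $(u,0)$ with $t>0$. Call it \textbf{good} if it is $H$-good for every ample $H$. By twisting and duality, these properties are invariant under $u\mapsto\pm u+L$ for $L\in\Pic S$. Since $NS(S)_\bR/\Pic S$ is compact, we are reduced to showing that \emph{every class is good when $d\geq6$}.

\subsection{A gap from two line bundles}

In the rest of this section $S$ is a Del Pezzo surface of degree $d\geq6$ with a conic class $F$. The class $-K-F$ is nef and has square $d-4$.

\begin{lem}\label{lem:first}
Let $t>0$. If, for some $c$, there is a high divisor $L$ such that $L+K+F$ is low, then $\sigma_{D,tH}$ has a gap.
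\end{lem}

\begin{proof}
Perturb $c$ so that $B\cdot E\notin\frac12+\bZ$ for every $(-1)$-curve $E$. Put $p=L-B$ and $p'=-K-F-p$. Both lie in $\cC$, so only finitely many $L$ satisfy the hypothesis. Choose one that maximizes $p^2+p'^2$.

Suppose that $p\cdot E<-\frac12$. Then $p'\cdot E>\frac12$, so $(p-E)^2>p^2$ and $(p'+E)^2>p'^2$. The square is concave in the direction of $E$, so $p-E$ and $p'+E$ still lie in $\cC$. This contradicts the choice of $L$. Hence $p\cdot E>-\frac12$, and likewise $p'\cdot E>-\frac12$. In other words,
$$-\tfrac12<p\cdot E\leq(p+F)\cdot E<\tfrac32.$$
As $F$ is nef, $L+F$ is high and $L+K$ is low. By Lemma \ref{lem:adapted}, both $L$ and $L+F$ are adapted to $\phi$. Twist so that $L=0$. Every stable $G$ of phase near $\phi$ then has $\RHom(\cO,G)=\RHom(\cO(F),G)=0$, and Lemmas \ref{lem:brick} and \ref{lem:thin} give a gap.
\end{proof}

\subsection{Ellipsoids}

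For $N,H\in\overline{\cC}$, consider the quadratic form
$$Q_{N,H}(w)=2(N\cdot w)(H\cdot w)-(N\cdot H)w^2,$$
which is bilinear in $(N,H)$. It is positive semidefinite: by bilinearity we may take $N^2=H^2=0$, and then this is the Hodge index theorem. It is positive definite if $N,H\in\cC$, because it then dominates a positive multiple of $Q_{H,H}$.

Let $H$ be ample, $N\in\cC$ and $\lambda>0$, and suppose that
\begin{equation}\label{eq:ell}
Q_{N,H}(w)<\lambda\,w\cdot H.
\end{equation}
Then $w\cdot H>0$. Take $D=-w$, $t=0$ and $c=c_0:=w^2/(2w\cdot H)$. The class $p=-B=w-c_0H$ satisfies
\begin{equation}\label{eq:p}
p^2=\rho^2,\qquad p\cdot H=\frac{Q_{H,H}(w)}{2w\cdot H}>0,\qquad N\cdot p=\frac{Q_{N,H}(w)}{2w\cdot H}<\frac\lambda2.
\end{equation}
For general $c$ we have $q(\cO)=(c_0-c)\,w\cdot H$. So the divisor $0$ is high for $c$ slightly less than $c_0$.

\begin{pro}\label{pro:A}
If $(\ref{eq:ell})$ holds with $N=-K-F$ and $\lambda=N^2$, then $w$ is $H$-good. In terms of $x=w-N/2$, this hypothesis reads
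\begin{equation}\label{eq:centered}
Q_{N,H}(x)<\tfrac14N^2(N\cdot H).
\end{equation}
\end{pro}

\begin{proof}
By (\ref{eq:p}) we have $(N-p)^2>\rho^2$ and $N\cdot(N-p)>0$, so $-N=K+F$ is low at $c_0$. Fix $c$ slightly less than $c_0$. Then $0$ is high and $K+F$ is low, and this persists for $(D,t)$ near $(-w,0)$. Now apply Lemma \ref{lem:first}. The second statement follows by expanding $Q_{N,H}(x+N/2)$.
\end{proof}

\section{Proof of the conjecture in degree at least 7}\label{sec:seven}

\begin{pro}
On a Del Pezzo surface of degree $d\geq7$, every class is good.
\end{pro}

\begin{proof}
Let $d=7$. The $(-1)$-curves form a chain $C_1,C_2,C_3$ and are a basis of $\Pic S$. The nef cone is spanned by $\ell=C_1+C_2+C_3$ and the conic classes $F=C_1+C_2$ and $F'=C_2+C_3$. Write $H=aF+a'F'+b\ell$ with positive coefficients; by symmetry we may assume $a\leq a'$. Take $N=-K-F'=\ell+F$, so that
$$\tfrac14N^2(N\cdot H)=\tfrac34a+\tfrac32a'+\tfrac32b.$$
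In the coordinates $x_i=x\cdot C_i$ we have $x^2=(x_1+x_2+x_3)^2-x_1^2-x_3^2$, and
\begin{align*}
Q_{N,F}(x)&=3(x_1+x_2)^2+x_1^2,\\
Q_{N,F'}(x)&=(x_2+x_3)^2+x_2^2+x_3^2,\\
Q_{N,\ell}(x)&=(x_1+x_2+x_3)^2+(x_1+x_2)^2+2x_1^2+x_3^2.
\end{align*}
We find a solution of (\ref{eq:centered}) in any given coset of $\Pic S$ by random rounding. Let $y_0=0,y_1,y_2,y_3$ be the partial sums of the coordinates of one representative. Choose $\theta\in[0,1]$ uniformly and put $x_i=\{y_i+\theta\}-\{y_{i-1}+\theta\}$, where braces denote fractional parts. Then $x$ lies in the coset. Each sum of consecutive $x_i$ has mean zero and takes at most two values, which differ by $1$. Its mean square is therefore at most $\frac14$. So the mean of $Q_{N,H}(x)$ is at most
$$a+\tfrac34a'+\tfrac54b<\tfrac34a+\tfrac32a'+\tfrac32b,$$
and Proposition \ref{pro:A} applies.

The case $d=8$ is the theorem of \cite{AM}, and it also follows from (\ref{eq:centered}). On $\bP^1\times\bP^1$ with rulings $F,F'$, take $N=F+2F'$ and $|x\cdot F|,|x\cdot F'|\leq\frac12$. On $Bl_p\bP^2$ with line class $\ell$ and exceptional curve $E$, take $N=2\ell$ and $|x\cdot\ell|,|x\cdot E|\leq\frac12$. For $d=9$, the quiver regions of \cite[Section 7]{ABCH} are the open half-discs of radius $1$ centered at the integers.
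\end{proof}

\section{Proof of the conjecture in degree 6}\label{sec:six}

In this section $d=6$, and we use the notation of Section \ref{sec:perp}. The ellipsoids of Proposition \ref{pro:A} no longer cover $NS(S)_\bR$, so we first find a second family.

We write a class $u$ as $(u_1,u_2,u_3;z)$, where $u_i=u\cdot F_i$ and $z=u\cdot(\ell'-\ell)$. With $s=\deg u=u_1+u_2+u_3$, we have
\begin{equation}\label{eq:square}
u^2=\tfrac12(s^2-z^2)-u_1^2-u_2^2-u_3^2.
\end{equation}
The lattice $\Pic S$ consists of the integer vectors with $s+z$ even. Automorphisms of $S$ induce all permutations of the $u_i$, and the Cremona involution changes the sign of $z$. These operations preserve the set of good classes.

\subsection{A second family of ellipsoids}

The next proof compares Bridgeland and King stability in the manner of \cite[Section 7]{Bri17}.

\begin{lem}\label{lem:second}
Let $t>0$. Suppose that, for some $c$, the divisor $0$ is high, $K$ is low, and $p=-B$ satisfies $p\cdot(2\ell+\ell')<\frac52$ and $-\frac12<p\cdot E<\frac32$ for every $(-1)$-curve $E$. Then $\sigma_{D,tH}$ has a gap.
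\end{lem}

\begin{proof}
The hypotheses hold for all $c$ in an open interval $J$. Suppose that there is no gap.

We first claim that $\deg(L_1-L_2)>3$ whenever $L_1$ is high and $L_2$ is low. Otherwise $L_1-L_2$ is an integral class in $\cC$ of degree at most $3$. By (\ref{eq:square}) it is $\ell$ or $\ell'$, say $\ell$. As $\ell\cdot E_1'=1$, one of $L_1-B$ and $B-L_2$ has degree at least $\frac12$ on $E_1'$. So $L_1+E_1'$ is high or $L_2-E_1'$ is low. Since $\ell+E_1'=-K-F_1$, Lemma \ref{lem:first} then gives a gap, contrary to our assumption.

By the claim, for $c\in J$ and $C\geq0$, neither $-\ell+C$ nor $-\ell'+C$ is low, and $K+F_i-C$ is not high. By Lemma \ref{lem:line}(1), the simple objects of $\cB$ lie in $\cP[\phi-1,\phi+1]$. As $J$ is open, in fact $\cB\subset\cP(\phi-1,\phi+1)$ for every $c\in J$.

Let $c\in J$, and let $G$ be stable of phase $\phi$. By Lemma \ref{lem:adapted}, $G\in\cO^\perp$. Being indecomposable, $G$ is a shift of an object of $\cB$, and comparing phases shows that $G\in\cB$. Consider an exact sequence $0\to G'\to G\to G''\to0$ in $\cB$. Then $G''$ is an extension of $G'[1]$ by $G$, so it lies in $\cP[\phi,\phi+1)$. Thus $q\geq0$ on every quotient representation of $G$.

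Suppose that $G$ is nonzero at all five vertices. Each $S_i$ is then a quotient of $G$, so $q(S_i)\geq0$. Also, $G$ has a nonzero map to the injective hull $I$ of $\cO(-\ell')$. The composition factors of $I$ are $\cO(-\ell'),S_1,S_2,S_3$, and the image contains $\cO(-\ell')$. Hence $q(I)\geq0$. But from $q(\cO(M))=q(\cO)+p\cdot M+M^2/2$ we get
$$q(I)=q(\cO(-\ell'))-\sum_iq(\cO(K+F_i))=p\cdot(2\ell+\ell')-\tfrac52-2q(\cO)<0.$$
Therefore $\chi(\cO(-M),G)=0$ for some $M\in\{F_1,F_2,F_3,\ell,\ell'\}$. By Lemmas \ref{lem:brick} and \ref{lem:thin}, the phases of such $G$ are nowhere dense. This contradicts the absence of a gap.
\end{proof}

\begin{pro}\label{pro:B}
A class $w$ is $H$-good if it satisfies $(\ref{eq:ell})$ for one of the pairs
$$(N,\lambda)=(F_i+F_j,\,2)\ \ (i\neq j),\qquad(2\ell+\ell',\,5),\qquad(\ell+2\ell',\,5).$$
\end{pro}

\begin{proof}
The first case is Proposition \ref{pro:A}, and the other two are symmetric. Let $N=2\ell+\ell'$, and let $p\in\overline{\cC}$ be as in (\ref{eq:p}). Put $h=p\cdot\ell\geq0$ and $h'=p\cdot\ell'\geq0$, so that $2h+h'<\frac52$. Then $\deg p<3$, so $K$ is low. We may assume that $p\cdot(F_i+F_j)\geq1$ for all $i\neq j$, since otherwise the first case applies. For $\{i,j,k\}=\{1,2,3\}$ we have $E_i=F_j+F_k-\ell'$ and $E_i'=F_j+F_k-\ell$. Hence
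$$1-h'\leq p\cdot E_i\leq h<\tfrac32,\qquad-\tfrac12<1-h\leq p\cdot E_i'\leq h'.$$
If $h\geq\frac12$, then $h'<\frac32$. If $h<\frac12$, then $p^2\geq0$ gives $|p\cdot E_i|<\frac12$, and so $p\cdot E_i'=h-p\cdot E_j-p\cdot E_k<\frac32$. In either case $-\frac12<p\cdot E<\frac32$ for all six curves $E$. So Lemma \ref{lem:second} applies for $c$ slightly less than $c_0$ and $(D,t)$ near $(-w,0)$.
\end{proof}

\subsection{Two convex regions of good classes}

For a class $u$ with $u_1\geq u_2\geq u_3$, put $a=u_1-u_2$, $b=u_2-u_3$ and
$$\Psi(u)=\max\Big\{a+\frac b2,\ \ \frac a2+b,\ \ \frac{3a+3b+|s|}4,\ \ \frac{2a+2b+|s|}3\Big\}.$$

\begin{lem}\label{lem:Psi}
If $\Psi(u)+\frac34|z|<1$, then $u$ is good.
\end{lem}

\begin{proof}
Fix an ample $H$. First let $u=0$. For $D=0$, $t=0$ and small $c<0$, the five divisors $F_1,F_2,F_3,\ell,\ell'$ satisfy the hypotheses of Lemma \ref{lem:adapted}. So they are all adapted to $\phi$ when $(D,t)$ is near $(0,0)$ and $t>0$. The classes orthogonal to these five line bundles form a lattice of rank one. Thus at most one phase occurs near $\phi$, and there is a gap.

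Now let $u\neq0$, and suppose that $u$ is not $H$-good. Write $Q=Q_{-K,H}(u)>0$ and $Q_i=Q_{F_i,H}(u)\geq0$, so that $Q=Q_1+Q_2+Q_3$. Put
$$[M,M']=(u\cdot M)(H\cdot M')-(u\cdot M')(H\cdot M).$$
All the inequalities of Proposition \ref{pro:B} fail for $w=\pm u$, $F_i\pm u$, $\ell\pm u$ and $\ell'\pm u$. This gives\footnote{Formulas (\ref{eq:three}) and (\ref{eq:identity}) are derived in Appendix \ref{app:Psi}.}
\begin{equation}\label{eq:three}
|u\cdot H|\leq\frac{Q_i+Q_j}2,\qquad\big|[F_i,F_j]\big|\leq\frac{Q_i+Q_j}2,\qquad\big|[\ell',\ell]\big|\leq\frac34Q
\end{equation}
for all $i\neq j$. On the other hand, there is an identity
\begin{equation}\label{eq:identity}
Q=s\,(u\cdot H)+z\,[\ell',\ell]+\sum_{i<j}(u_i-u_j)[F_i,F_j].
\end{equation}
Together these give $Q\leq\frac34|z|Q+f(Q_1,Q_2,Q_3)$, where
$$2f=(2a+b)Q_1+(a+b)Q_2+(a+2b)Q_3+|s|\min_{i<j}(Q_i+Q_j).$$
The function $f$ is linear on each of the six cones obtained by ordering the $Q_i\geq0$. These cones are spanned by vectors with entries $0$ and $1$, and on such vectors $f\leq\Psi(u)(Q_1+Q_2+Q_3)$ by the definition of $\Psi$. Hence $Q\leq(\frac34|z|+\Psi(u))Q<Q$, a contradiction.
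\end{proof}

For any class $u$, put $\alpha=u_1+u_3$, $\delta=1-u_1+u_3$ and
$$\Phi(u)=u_2^2+\delta^2+z^2+\max\big\{0,\ \ 2\alpha(\alpha-u_2)+2|\alpha\delta|,\ \ \alpha(\alpha-u_2)+|\alpha z|\big\}.$$

\begin{lem}\label{lem:Phi}
The function $\Phi$ is convex. If $\Phi(u)<1$, then $u$ is good.
\end{lem}

\begin{proof}
Take $N=F_1+F_3$ and $x=u+F_1-N/2$. By Appendix \ref{app:Phi}, $\Phi(u)$ is the maximum of the convex functions $2Q_{N,M}(x)/(N\cdot M)$ over the five generators $M$ of the nef cone. So $\Phi(u)<1$ implies (\ref{eq:centered}) for every ample $H$.
\end{proof}

\subsection{The regions cover}

\begin{pro}\label{pro:cover}
On the Del Pezzo surface of degree $6$, every class is good.
\end{pro}

\begin{proof}
Permute the $u_i$ so that $u_2$ is closest to an integer. After a sign change and a translation, $u_2=m\in[0,\frac12]$, and the other two coordinates lie in $[m,1-m]$ modulo $\bZ$. So we may assume that
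$$u=(x,m,-y;z),\qquad0\leq m\leq\min(x,y),\qquad x+y\leq1,\qquad0\leq z\leq1.$$
The same symmetries take $u$ to
$$u'=(1-x,y,-m;1-z)\qquad\text{and}\qquad u''=(1-y,x,m;1-z).$$
Let $r,r',r''$ be the values of $\frac43(1-\Psi)$ at $u,u',u''$. They are concave functions of $(x,m,y)$:
\begin{align*}
\tfrac34r&=1-x-y+\min\Big\{\frac{x-m}2,\ \frac{2y-m}4\Big\},\\
\tfrac34r'&=x-m+\min\Big\{\frac{1-x-y}2,\ \frac{2m-y}4,\ \frac{2m-y}3\Big\},\\
\tfrac34r''&=y-\frac{x-m}3.
\end{align*}
By Lemmas \ref{lem:Psi} and \ref{lem:Phi}, $u$ is good as soon as one of the following holds:
$$z<r,\qquad z>1-r',\qquad z>1-r'',\qquad\Phi(u)<1,\qquad\Phi(u')<1.$$
In particular, $u$ is good if $r+r'>1$ or $r+r''>1$.

Suppose that $x\leq y$. If $x<\frac14$, then $\frac34(r+r'')=1-x+\frac16(x-m)>\frac34$, and we are done. Let $R_1$ be the polytope of triples $(x,m,y)$ with $\frac14\leq x\leq y$.

Suppose that $y\leq x$. Then $(m,y)$ lies in the triangle $0\leq m\leq y\leq\frac12$, and $y\leq x\leq1-y$. Cut the triangle into three quadrilaterals by joining $(0.07,0.23)$ to the boundary points $(0,0.25)$, $(0.25,0.5)$ and $(0.14,0.14)$. Let $R_0$, $R_2$, $R_3$ be the convex hulls of the sets of triples lying over the quadrilaterals with corners $(0,0)$, $(0,0.5)$, $(0.5,0.5)$, respectively. Each is spanned by the points with $x=y$ or $x=1-y$ over the vertices of its quadrilateral. For $R_0$, the values of $\frac34(r+r')$ at these points are
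$$\begin{array}{c|cccc}
(m,y)&(0,0)&(0,0.25)&(0.07,0.23)&(0.14,0.14)\\\hline
x=y&1&19/24&0.75&0.755\\
x=1-y&1&19/24&0.7675&0.755
\end{array}$$
By concavity, $r+r'>1$ on $R_0$ except at $(0.23,0.07,0.23)$, which also lies in $R_2$.

It remains to treat $R_1$, $R_2$ and $R_3$. Appendix \ref{app:table} assigns to each of their vertices a number $\zeta\in[0,1]$ such that, for $z=\zeta$, we have $\Phi(u)<1$ and
\begin{equation}\label{eq:upper}
z>1-r''\ \text{ (for $R_1$)},\qquad z>1-r'\ \text{ (for $R_2$)},\qquad\Phi(u')<1\ \text{ (for $R_3$)}.
\end{equation}
Write a point of $R_j$ as a convex combination of vertices, and let $\zeta$ be the same combination of the assigned numbers. By convexity, both inequalities still hold for $z=\zeta$. Since $\Phi$ increases with the absolute value of the last coordinate, $\Phi(u)<1$ for $0\leq z\leq\zeta$, and (\ref{eq:upper}) holds for $\zeta\leq z\leq1$.
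\end{proof}

This completes the proof of Theorem \ref{thm:main}(1).

\section{Failure of the conjecture in degree at most 5}\label{sec:fail}

\subsection{An obstruction on every surface}

\begin{pro}\label{pro:obstruction}
Let $S$ be any smooth projective surface, and suppose that $\sigma_{D,tH}$ has $\cP(\phi,\phi+1]=\cA_T$ for a tilting object $T$, with indecomposable summands $T_i$. Then $S$ is rational, and $q=\chi(\xi,-)$ for a class $\xi=\sum a_i[T_i]$ with real $a_i\geq0$. Moreover,
$$0<\chi(\xi,\xi)=\frac{K^2}4-1-\rho^2.$$
\end{pro}

\begin{proof}
Since $\cA_T$ contains all skyscraper sheaves, $T$ is a vector bundle. Both $T$ and $T(K)[2]$ lie in $\cA_T$, so $T\in\cP(\phi,1]$ and $T(K)[1]\in\cP(0,\phi]$. Thus $T\in\cT$ and $T(K)\in\cF$, which gives $K\cdot H<0$. The group $K_0(S)$ is finitely generated, so $h^1(\cO)=0$. By Castelnuovo's criterion, $S$ is rational.

The simple objects of $\cA_T$ form a basis of $K_0(S)$ dual to the $T_i$. Let $a_i\geq0$ be the values of $q$ on them. Then $q=\chi(\xi,-)$, and $\chi(\xi,\xi)=\sum a_ia_j\dim\Hom(T_i,T_j)>0$. The Todd class of $S$ is $e^{-K/2}\big(1+(1-K^2/8)[\mathrm{pt}]\big)$. Comparing Riemann--Roch with (\ref{eq:q}), we find
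$$\ch(\xi)=e^{B-K/2}\big(1-\Delta[\mathrm{pt}]\big),\qquad\Delta=1-\frac{K^2}8+\frac{\rho^2}2.$$
Hence $\chi(\xi,\xi)=1-2\Delta$, as claimed.
\end{proof}

Since $\rho^2\geq t^2H^2$, this proves Theorem \ref{thm:main}(3) and the ``only if'' part of Theorem \ref{thm:exist}.

\subsection{The obstruction is sharp}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $S$ be rational, let $H^2<K^2/4-1$, and take $t=1$. We must find $D$ such that $\sigma_{D,H}$ has a gap.

Suppose first that $S\neq\bP^2$. Choose $\pi:S\to\bP^1$ with conic class $F$, and put $N=-K-F$. Then $N\cdot F=2$ and $N^2=K^2-4>4H^2$. Take $D=-N/2$. At $c=0$, the divisors $0$ and $F$ are high, and $K$ and $K+F$ are low. For these four divisors $L$, the class $p=\pm(L-B)\in\cC$ is $N/2$ or $N/2+F$. Let $C>0$ be effective with $p-C\in\cC$. Then $C\cdot F<1$, so $C$ is contained in fibers of $\pi$. As $R^1\pi_*\cO=0$, we have $h^1(\cO_C)=0$, and therefore
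$$(p-C)^2-p^2=C^2+K\cdot C=-2\chi(\cO_C)<0.$$
By Lemma \ref{lem:line}(2), the divisors $0$ and $F$ are adapted to the phase $\frac12$.

Now let $c>0$ be small, and let $G$ be stable of phase $\phi$. Then $G$ is orthogonal to $\cO$ and $\cO(F)$, so $R\pi_*G=0$. Since the fibers are curves, the sheaf $G_0=H^0(G)$ has $R\pi_*G_0=0$ too. In particular $\chi(G_0)=0$ and $c_1(G_0)\cdot F=-\rk G_0$. Both $G_0$ and its torsion-free quotient $A$ are quotients of $G$ in $\cA$, so they lie in $\cP[\phi,1]$. We have $\ch_1^B(A)\cdot F\leq-c(H\cdot F)\rk A$, so $A=0$ by Lemma \ref{lem:cone}. Then $0\leq q(G_0)=-cH\cdot c_1(G_0)$, and together with $\chi(G_0)=0$ this forces $G_0=0$.

So $G[-1]$ is a simple torsion-free sheaf. By Riemann--Roch, $-K$ is effective. A nonzero map $G\to G(K)$ would thus give a nonzero endomorphism that is not invertible. Hence $\mathrm{Ext}^2(G,G)=0$ and $\chi(G,G)\leq1$, and Lemma \ref{lem:thin} gives a gap.

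Finally let $S=\bP^2$, with line class $\ell$. Write $H=h\ell$ with $h^2<\frac54$, and take $D=-H$. For small $c<0$, the divisor $0$ is adapted to $\phi$ by Lemma \ref{lem:adapted}. In the plane $\chi(\cO,v)=0$, the kernel of $q$ at $c=0$ is spanned by the real class with $c_1=\ell$ and rank $h-\frac32$. By (\ref{eq:RR}), this class has $\chi(v,v)=\frac54-h^2>0$. So the kernels for all small $|c|$ together contain only finitely many integral classes with $\chi(v,v)\leq1$. By Lemma \ref{lem:brick}, there is a gap.
\end{proof}

\subsection{Degree 5}

Let $S$ be the Del Pezzo surface of degree $5$, and let $H=-K$. Quiver stability conditions exist by Theorem \ref{thm:exist}, so we need a finer obstruction.

\begin{proof}[Proof of Theorem \ref{thm:main}$(2)$]
Suppose that there are quiver stability conditions $\sigma_{D_n,t_nH}$ with $D_n\to K/2$. Choose $c_n$ corresponding to a phase in a gap. By Proposition \ref{pro:obstruction}, we may assume that $(c_n,t_n)\to(c,t)$ with $\rho^2=5(c^2+t^2)\leq\frac14$. In particular $|c|<\frac14$. We claim that for large $n$:
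\begin{itemize}
\item[(i)] the divisor $0$ is adapted to $\phi$;
\item[(ii)] no divisor of negative degree is high, and no divisor of degree greater than $-5$ is low;
\item[(iii)] $q(\cO)\,q(\cO(K))>\frac14-\rho^2$.
\end{itemize}
In the limit, $-B=(\frac12-c)H$ and $B-K=(\frac12+c)H$ have squares greater than $\frac5{16}>\rho^2$. So (i) follows from Lemma \ref{lem:adapted}.

For (ii), suppose that divisors $-M_n$ of negative degree are high for infinitely many $n$. The classes $-M_n-B_n$ lie in a bounded part of $\cC$, so we may take $M_n=M$ constant. In the limit, $k=\deg M\leq\frac52-5c<4$ and $q(\cO(-M))\geq0$. For $k=1,2,3$, the Hodge index theorem and the congruence $M^2\equiv k\pmod 2$ give $M^2\leq k-2$. Hence
$$2q(\cO(-M))=\tfrac54-5c-5t^2-(1-2c)k+M^2\leq-\tfrac34+(2k-5)c<0,$$
a contradiction. The statement about low divisors follows from the symmetry $(D,c,L)\mapsto(K-D,-c,K-L)$.

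For (iii), in the limit $q(\cO)$ and $q(\cO(K))$ equal $\frac52(\frac14-t^2\mp c)$. So
$$q(\cO)\,q(\cO(K))-\big(\tfrac14-\rho^2\big)=\big(\tfrac38+\tfrac52t^2\big)^2-\tfrac54c^2\geq\tfrac9{64}-\tfrac1{16}>0.$$

Fix a large $n$, and let $T_i$ and $\xi$ be as in Proposition \ref{pro:obstruction}. View $S$ as the blow-up of the surface of degree $6$, with exceptional curve $E_4$. Inserting $\cO(-E_4)$ before $\cO$ in the pullback of (\ref{eq:coll}) gives a full strong exceptional collection. Indeed, it is full by the blow-up formula, and the new differences $\ell-E_4$, $\ell'-E_4$, $F_i-E_4$ and $E_4$ are conic classes or $(-1)$-curves. So the sum $P$ of its first six terms is a tilting object of $\cO^\perp$. Its summands have degrees between $-3$ and $-1$. By (ii) and Lemma \ref{lem:line}(1), and because $\phi$ lies in a gap, $P[1]\in\cA_T$.

By (i), both $\RHom(\cO,T_i)$ and $\RHom(T_i,\cO)$ lie in degree $0$. Let $T_i'\in\cO^\perp$ be the cone of $\Hom(\cO,T_i)\otimes\cO\to T_i$. Then $\RHom(T_i',T_j')=\RHom(T_i,T_j')$ vanishes in positive degrees. Also, $\RHom(T_i',P)=\RHom(T_i,P)$ lies in degree $1$ for every $i$. Thus the anti-equivalence $\RHom(-,P[1])$ from $\cO^\perp$ to the derived category of $\End(P)$ takes every $T_i'$ to a module. So $\RHom(T_i',T_j')$ vanishes in negative degrees too, and
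$$0\leq\chi(T_i',T_j')=\chi(T_i,T_j)-\chi(T_i,\cO)\,\chi(\cO,T_j).$$
Multiplying by $a_ia_j$, summing, and using Serre duality, we obtain
$$\tfrac14-\rho^2=\chi(\xi,\xi)\geq\chi(\xi,\cO)\,\chi(\cO,\xi)=q(\cO)\,q(\cO(K)).$$
This contradicts (iii).
\end{proof}

To finish the proof of Theorem \ref{thm:main}, we exhibit a nonempty moduli space whose wall lies over $U$.

\begin{pro}
Conjecture \ref{con:main} is false for the Del Pezzo surface of degree $5$.
\end{pro}

\begin{proof}
Let $G=\cO_{\bP^1}(-1)$, supported on a smooth conic of class $F$. Its class $v$ satisfies the Bogomolov inequality. Take $\sigma=\sigma_{K/2,tH}$ and $c=0$, so that $q=\chi$ on torsion sheaves. Then $q(v)=0$, and the wall for $v$ is the semicircle of radius $t$ centered at $K/2$. For small $t$ it lies over $U$, and so contains no quiver stability condition.

It remains to see that $G$ is semistable. If not, there is an exact sequence $0\to A\to G\to G'\to0$ in $\cA$ with $0\neq A\in\cP(\frac12,1]$ and $G'\in\cP(0,\frac12]$. Subsheaves of $G$ have $\chi\leq0$, so $A'=H^{-1}(G')\neq0$. Let $A_0$ be the torsion of $A$. By Lemma \ref{lem:cone},
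$$F-c_1(A_0)=\ch_1^B(A/A_0)-\ch_1^B(A')\in\cC.$$
This is impossible, since $F\cdot(F-c_1(A_0))\leq0$.
\end{proof}

\appendix

\section{Computations in degree 6}\label{app}

\subsection{The formulas in Lemma \ref{lem:Psi}}\label{app:Psi}

Write $V_N(w)=Q_{N,H}(w)-\lambda\,w\cdot H$ for the pairs $(N,\lambda)$ of Proposition \ref{pro:B}. Expanding $V_N(w)=(2N\cdot w-\lambda)(w\cdot H)-(N\cdot H)w^2$ gives
\begin{align*}
V_{F_i+F_j}(\pm u)&=Q_i+Q_j\mp2u\cdot H,\\
V_{F_i+F_j}(F_i\pm u)&=Q_i+Q_j\mp2[F_i,F_j],\\
V_{2\ell+\ell'}(\ell\pm u)&=Q_{2\ell+\ell',H}(u)+(\ell-\ell')\cdot H\pm\big(3u\cdot H+2[\ell',\ell]\big),\\
V_{\ell+2\ell'}(\ell'\mp u)&=Q_{\ell+2\ell',H}(u)+(\ell'-\ell)\cdot H\mp\big(3u\cdot H-2[\ell',\ell]\big).
\end{align*}
The last two lines add up to $3Q\pm4[\ell',\ell]$. If $u$ is not $H$-good, all these quantities are nonnegative, and (\ref{eq:three}) follows.

For (\ref{eq:identity}), write $H=(H_1,H_2,H_3;z_H)$ and $s_H=\deg H$. By (\ref{eq:square}) and its polarization,
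$$Q-s\,(u\cdot H)=s\,(u\cdot H)-s_Hu^2=\frac z2(zs_H-sz_H)+\Big(s_H\sum u_i^2-s\sum u_iH_i\Big).$$
The first term is $z[\ell',\ell]$, and the second is $\sum_{i<j}(u_i-u_j)(u_iH_j-u_jH_i)$.

\subsection{The formula in Lemma \ref{lem:Phi}}\label{app:Phi}

Here $N=F_1+F_3$ and $x=(u_1-\frac12,u_2,u_3+\frac12;z)$. Put $R=u_2^2+\delta^2+z^2$. Then $N\cdot x=\alpha$, and $-2x^2=R-2\alpha u_2$ by (\ref{eq:square}). We obtain
$$\begin{array}{c|c|c|c}
M&N\cdot M&M\cdot x&2Q_{N,M}(x)/(N\cdot M)\\\hline
F_2&2&u_2&R\\
F_1,\ F_3&1&(\alpha\mp\delta)/2&R+2\alpha(\alpha-u_2)\mp2\alpha\delta\\
\ell,\ \ell'&2&(\alpha+u_2\mp z)/2&R+\alpha(\alpha-u_2)\mp\alpha z
\end{array}$$

\subsection{The vertices in Proposition \ref{pro:cover}}\label{app:table}

All entries are exact, and $\Phi$ is evaluated at $z=\zeta$.

$$\begin{array}{c|ccc|c|c|c}
&x&m&y&\zeta&\Phi(u)&1-r''\\\hline
R_1&0.25&0&0.25&0.8&0.89&7/9\\
&0.25&0.25&0.25&0.7&0.8025&2/3\\
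&0.25&0&0.75&0.2&0.54&1/9\\
&0.25&0.25&0.75&0.2&0.8525&0\\
&0.5&0&0.5&0.6&0.36&5/9\\
&0.5&0.5&0.5&0.5&0.5&1/3
\end{array}$$

$$\begin{array}{c|ccc|c|c|c}
&x&m&y&\zeta&\Phi(u)&1-r'\\\hline
R_2&0.25&0&0.25&0.8&0.89&7/9\\
&0.75&0&0.25&0.2&0.54&1/9\\
&0.5&0&0.5&0.6&0.36&5/9\\
&0.5&0.25&0.5&0.7&0.5525&2/3\\
&0.23&0.07&0.23&0.83&0.9854&62/75\\
&0.77&0.07&0.23&0.5&0.7787&8/75
\end{array}$$

$$\begin{array}{c|ccc|c|c|c}
&x&m&y&\zeta&\Phi(u)&\Phi(u')\\\hline
R_3&0.23&0.07&0.23&0.83&0.9854&0.9894\\
&0.77&0.07&0.23&0.5&0.7787&0.9945\\
&0.14&0.14&0.14&0.65&0.9605&0.9773\\
&0.86&0.14&0.14&0.35&0.9773&0.9605\\
&0.5&0.25&0.5&0.7&0.5525&0.415\\
&0.5&0.5&0.5&0.5&0.5&0.5
\end{array}$$

\end{document}
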